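\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Short Proof of the Bounds on the Pebbling Exponent of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, sending one pebble along an edge destroys a second one.
A graph on $n$ vertices is Class 0 if any $n$ pebbles suffice to reach any
vertex, and the pebbling exponent of a graph is the least $k$ for which its
$k^{\rm th}$ power is Class 0.
Hurlbert introduced the Weight Function Lemma and used it to place the pebbling
exponent of the $n$-cycle between $n/(2\lg n)$ and $n/(2(\lg n-\lg\lg n))$.

We give a short, self-contained proof of these bounds.
Its core shows that the $k^{\rm th}$ power of the $n$-cycle is Class 0 whenever
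$n\le 2k\lg(2k)+2$, using the residue classes modulo $k$ and one application of
the AM--GM inequality.
The original construction requires $k$ to be a power of two and covers a shorter
range of $n$.
We obtain the upper bound for all $n\ge 3$, and the lower bound for all $n\ge 3$
except $n=5$, where it is false.
\end{abstract}

\section{Introduction}\label{Intro}

Graph pebbling, which goes back to Chung \cite{Chung}, models the delivery of a
resource that is partly consumed on the way.
A {\em configuration} $C$ on a connected graph $G$ puts $C(v)\ge 0$ pebbles on
each vertex $v$, and $|C|$ denotes their total number.
A {\em pebbling step} takes two pebbles from a vertex and adds one to a
neighboring vertex.
Given a {\em root} $r$, we call $C$ {\em $r$-unsolvable} if no sequence of steps,
possibly empty, ends with a pebble on $r$.
The {\em pebbling number} $\pi(G)$ is the least $t$ such that no configuration of
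$t$ pebbles is unsolvable for any root.

If $G$ has $n$ vertices then $\pi(G)\ge n$, because single pebbles on the nonroot
vertices allow no step.
When equality holds, $G$ is {\em Class 0}.
The power $G^{(k)}$ joins two distinct vertices when their distance in $G$ is at
most $k$, and the {\em pebbling exponent} $e_\pi(G)$ is the least $k$ for which
$G^{(k)}$ is Class 0.
We write $C_n$ and $P_n$ for the cycle and path on $n$ vertices, and $\lg$ for
the base $2$ logarithm.

\subsection{Calculating Pebbling Exponents}\label{Calc}

Pachter, Snevily and Voxman \cite{PSV} asked for the value of $e_\pi(C_n)$.
The asymptotic answer, Theorem \ref{Expo} below, is the principal theorem that
Hurlbert \cite[Theorem 16]{Hurl} draws from his Weight Function Lemma.
(Our references to that paper are to its arXiv version.)
His proof takes $k=2^j$, cuts the cycle into blocks of varying sizes, and labels
the vertices with binary words.
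Six families of covering relations then define a partial order, whose downsets
are shown to give weighted trees that cover $C_n^{(k)}$ uniformly.
This handles $n=(2j+1)2^j+3$, and smaller $n$ are treated by deleting vertices.
Since only powers of two occur, the construction as written does not yield the
stated upper bound for every $n$.
At $n=64$, for instance, it gives $e_\pi\le 16$, while the statement asserts
$e_\pi\le 9$.

Two later papers are closely related.
Cranston, Postle, Xue and Yerger \cite{CPXY} gave a very short argument for the
Weight Function Lemma itself.
Alc\'on and Hurlbert \cite{AH} proved that
$\pi(P_m^{(k)})=\max\{m,\,2^d+m-2-k(d-1)\}$, where $d$ is the diameter of
$P_m^{(k)}$.
Applied to the two halves of a cycle, their formula gives another route to the
upper bound, and indeed a sharper bound for large $n$.
However, it rests on a long induction over distributions of targets, together
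with structural lemmas on chordal graphs.

\subsection{Results}\label{Results}

We prove the following from first principles.

\begin{thm}\label{Expo}
For every $n\ge 3$ we have
$$e_\pi(C_n)\le\frac{n/2}{\lg n-\lg\lg n}\ ,
\qquad\mbox{and, if $n\ne 5$,}\qquad
e_\pi(C_n)\ge\frac{n/2}{\lg n}\ .$$
\end{thm}

The exception is not recorded in \cite{Hurl}, but it is necessary:
$\pi(C_5)=5$ by \cite{PSV}, so $e_\pi(C_5)=1<5/(2\lg 5)$.
The substance of Theorem \ref{Expo} is its upper bound, which comes from the
next result.

\begin{thm}\label{Power}
Let $k\ge 1$ and $3\le n\le 2k\lg(2k)+2$.
Then $C_n^{(k)}$ is Class 0.
\end{thm}

For $k=2^j$ this range is $n\le(2j+2)2^j+2$, which contains that of \cite{Hurl}.
We keep Hurlbert's plan of adding up one weighted tree for each neighbor of the
root, half of them running each way around the cycle.
Two changes make the proof short.
\begin{enumerate}
\item
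The trees are chosen after the configuration is known.
The total weight then need not be uniform.
It is enough that it be at least $1$ on occupied vertices and at most $1$ on
empty ones.
\item
The trees are caterpillars whose spines are residue classes modulo $k$.
The $2k$ routes they provide from a distant vertex to the root use every other
vertex exactly once, so the product of the $2k$ weights at that vertex is known.
\end{enumerate}

\section{The Weight Function Lemma}\label{WFL}

Fix a graph $G$ with root $r$.
A {\em weight function} is a map $w:V(G)\to[0,\infty)$ with $w(r)=0$ such that
every vertex $v$ of positive weight either is adjacent to $r$ or has a neighbor
$v^+$ with $w(v^+)\ge 2w(v)$.
This includes the weights of all the basic and nonbasic strategies of
\cite{Hurl}, so the following contains Hurlbert's lemma.
Its proof is the argument of \cite{CPXY}, and we claim nothing new for it.

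\begin{lem}[Weight Function Lemma]\label{wfl}
If $w$ is a weight function and $C$ is $r$-unsolvable, then
$\sum_v w(v)(C(v)-1)\le 0$.
\end{lem}

\begin{proof}
Take a counterexample $C$ with fewest pebbles.
Some $v$ has $w(v)>0$ and $C(v)\ge 2$, and $v$ is not adjacent to $r$ because $C$
is unsolvable.
A step from $v$ to $v^+$ changes the sum by $w(v^+)-2w(v)\ge 0$, and so produces
a smaller counterexample.
\end{proof}

\section{Application to Cycles}\label{Apps}

\subsection{Class 0 Powers}\label{Powers}

\begin{proof}[Proof of Theorem \ref{Power}]
Complete graphs are Class 0 by the pigeonhole principle, so assume $n\ge 2k+2$.
Number the vertices $0,\ldots,n-1$ around the cycle, with root $r=0$.
Let $N$ be the set of the $2k$ neighbors of $r$, and let
$F=\{k+1,\ldots,n-k-1\}$ consist of the other nonroot vertices.

For $1\le a\le k$ define the {\em spine}
$$S_a=\{a,\,a+k,\,a+2k,\ldots\}\cap\{1,\ldots,n-k-1\}\ ,$$
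and let $\ell_a(v)$ count the members of $S_a$ smaller than $v$.
For the other $k$ neighbors we reflect, putting $S_{n-a}=\{n-s: s\in S_a\}$ and
$\ell_{n-a}(v)=\ell_a(n-v)$.
The spines $S_1,\ldots,S_k$ partition $\{1,\ldots,n-k-1\}$.
Hence each $v\in F$ lies on exactly two of the $2k$ spines, and
\begin{equation}\label{count}
\sum_{a\in N}\ell_a(v)=(v-1)+(n-v-1)=n-2\ .
\end{equation}

Now let $C$ be $r$-unsolvable.
For $a\in N$ set
$$w_a(v)=\begin{cases}
2^{-\ell_a(v)}&\mbox{if $v\in S_a$, or if $v\in F$ and $C(v)>0$,}\\
0&\mbox{otherwise.}
\end{cases}$$
This is a weight function.
Indeed, if $v\ne a$ has positive weight, then the last member of $S_a$ before
$v$, in the direction of the spine, is at most $k$ places from $v$ and has twice
its weight.
Let $W=\sum_{a\in N}w_a$.
\begin{itemize}
\item
If $v\in N$, then $W(v)=w_v(v)=1$.
\item
If $v\in F$ and $C(v)=0$, then only the two spines through $v$ contribute, so
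$W(v)\le\frac12+\frac12=1$.
\item
If $v\in F$ and $C(v)>0$, then AM--GM, (\ref{count}) and the hypothesis on $n$
give
$$W(v)=\sum_{a\in N}2^{-\ell_a(v)}\ge 2k\cdot 2^{-(n-2)/(2k)}\ge 1\ .$$
\end{itemize}
In each case $C(v)-1\le W(v)(C(v)-1)$.
Summing over $v\ne r$ and applying Lemma \ref{wfl} to each $w_a$, we get
$|C|-(n-1)\le 0$.
\end{proof}

\subsection{The Pebbling Exponent}\label{Exponent}

The upper bound is now a matter of arithmetic, with some care needed only
because $k$ must be rounded down.

\begin{proof}[Proof of Theorem \ref{Expo}, upper bound]
Put $x=n/\lg n$, $y=\lg x=\lg n-\lg\lg n$, and $k=\lfloor n/(2y)\rfloor$.
By Theorem \ref{Power} it suffices to show that $n\le 2k\lg(2k)+2$.
For $n=3$, $4\le n\le 9$ and $10\le n\le 15$ we have $k=1$, $2$ and $3$
respectively, and the right side is $4$, $10$ and more than $17$.

Let $n\ge 16$, so that $y\ge 2$ and $\lg\lg n\ge 2$.
The minimum of $2^t/t^2$ over $t>0$ is $(\mathrm{e}\ln 2)^2/4>7/8$, so
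$x\ge 7y^2/8$.
Since $n=x(y+\lg\lg n)$, it follows that
$$2k>\frac ny-2\ge x+\frac{2x}{y}-2\ge x+\frac{7y}{4}-2\ .$$
Using $t\ln(t/x)\ge t-x$ at $t=2k$, and $1/\ln 2>4/3$, we conclude that
\begin{align*}
2k\lg(2k)&\ge 2ky+\frac{2k-x}{\ln 2}\\
&>(n-2y)+\frac43\left(\frac{7y}{4}-2\right)=n+\frac{y-8}{3}\ge n-2\ .\qedhere
\end{align*}
\end{proof}

For the lower bound, \cite{Hurl} uses the standard inequality $\pi\ge 2^d$,
taking the diameter $d$ of $C_n^{(k)}$ to be $\lceil n/(2k)\rceil$.
The diameter is in fact $\lceil (n-1)/(2k)\rceil$, which is smaller when
$n\equiv 1\pmod{2k}$.
To cover that case we add single pebbles to the usual pile, a device that also
accounts for the second term in the formula of \cite{AH}.

\begin{proof}[Proof of Theorem \ref{Expo}, lower bound]
Suppose that $C_n^{(k)}$ is Class 0, and let $d=\lceil (n-1)/(2k)\rceil$.
The set $B$ of vertices at distance $d$ from a root $r$ has size
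$n-1-2k(d-1)\ge 1$.
Put $2^d-1$ pebbles on one vertex of $B$ and one pebble on each of the other
vertices of $B$, and consider the quantity
$$\sum_{v\in B}2\lfloor C(v)/2\rfloor+\sum_{v\notin B}2^{d-\dist(v,r)}C(v)\ .$$
A step from a vertex at distance $i$ from $r$ lowers one term by $2^{d-i+1}$ and
raises another by at most as much.
The quantity starts at $2^d-2$, while a pebble on $r$ would contribute $2^d$.
So the configuration is $r$-unsolvable, whence $2^d-2+|B|\le n-1$.
Thus
\begin{equation}\label{necessary}
2^d\le 2k(d-1)+2\le n\ .
\end{equation}

We must show that $2^{n/(2k)}\le n$.
This follows from (\ref{necessary}) if $n\le 2kd$, so let $n=2kd+1$.
If $d<2k$, then
$$2^{n/(2k)}=2^d\,2^{1/(2k)}\le\big(2k(d-1)+2\big)\Big(1+\frac1{2k}\Big)
=n+d+\frac1k-2k\le n\ .$$
If $d\ge 2k$, then (\ref{necessary}) gives $2^d\le d(d-1)+2$, so $d\le 3$ and
$k=1$.
Now (\ref{necessary}) reads $2^d\le 2d$, which leaves only $d=2$ and $n=5$.
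\end{proof}

\section{Remarks}\label{Remarks}

When $k$ is a power of two, the range in Theorem \ref{Power} ends exactly where
uniform covering first becomes impossible.
By following $v,v^+,v^{++},\ldots$ to a neighbor of the root, one sees that every
weight function, and hence every sum $W$ of them, satisfies
$$W(v)\le\sum_{a\in N}2^{-\dist(v,a)}\,W(a)\ .$$
Take $2k=2^j$, $n=2kj+3$ and $v=kj+1$.
Every $a\in N$ is at distance at least $j$ from $v$, and $a=n-1$ is at distance
$j+1$.
So $W=1$ on $N$ forces $W(v)<1$.

This limits only the method.
The $5$-cycle is Class 0, and for large $k$ the formula of \cite{AH} gives many
more Class 0 powers beyond our range.
The exact form of the problem in \cite{PSV} is not settled here.

\begin{qst}
For which pairs $(n,k)$ satisfying (\ref{necessary}) is $C_n^{(k)}$ Class 0?
\end{qst}

\end{document}
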